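\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\olx}{\overline{x}}
\newcommand{\oly}{\overline{y}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}

\title{A short solution of some quarter plane walks\\ with interacting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beaton, Owczarek and Rechnitzer counted quarter plane excursions by their length and their contacts with the two axes. For 21 step sets and various choices of contact weights, they showed that the generating function is algebraic, D-finite, or a ratio of D-finite series. We give a short proof of all these results. When the weights are expanded about the non-interacting point, the functional equation can be multiplied by one explicit factor so that its constant term contains no unknown other than the excursion series. This handles all the ratio results in the same way, with no orbit sums, partial fractions or auxiliary unknowns. Kreweras walks are solved by comparing two series with a simple pole. Every calculation can be done by hand.
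\end{abstract}

\section{Introduction}

Among the walks with short steps in the quarter plane there are 23 models with a finite group \cite{bmm}. Beaton, Owczarek and Rechnitzer \cite{bor} asked what becomes of these models when each visit to an axis carries a weight, as in models of polymer adsorption. They solved 21 of them for various choices of the weights.

Their solutions proceed model by model. Typically a half-orbit sum removes one boundary series, and a constant term is computed by partial fractions. This introduces the value of the other boundary series at a special point, which must then be found by a second use of the kernel method. Kreweras walks need the algebraic kernel method of \cite{bm05} and a canonical factorisation. Model~22 is imported from the separate paper \cite{tor14}, and Model~18 follows \cite{tor16}. Later, Beaton, Owczarek and Xu \cite{box} extended the Kreweras solution to arbitrary weights with the help of computer algebra. Xu \cite{xu} related these methods to boundary value problems, and Bonnet \cite{bonnet} classified the interacting models of genus zero.

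Here we reprove Theorems 1--5 of \cite{bor}. We use two known ideas. The first is that, when the kernel vanishes, some function of $x$ equals a function of $y$. Such \emph{invariants}, and integrals against their derivatives, appear in \cite{bbmr,fim,raschel}. The second is to \emph{decouple} the ratio of the two boundary coefficients into a function of $x$ times a function of $y$. Versions of this appear in \cite{bonnet,befhr,fim}, and it underlies the rational coefficients observed in \cite{bor}. What we add is that the two ideas give the excursion series in a single step, provided that everything is first expanded about the point where both weights equal one. The only result that we quote without proof is the standard one which makes the constant term of an algebraic series D-finite.

\subsection{The model}

Write $\olx=1/x$ and $\oly=1/y$. A step set $\mathcal S\subseteq\{-1,0,1\}^2\setminus\{(0,0)\}$ is encoded by
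\[
S(x,y)=\sum_{(i,j)\in\mathcal S}x^iy^j=A_{-1}(x)\oly+A_0(x)+A_1(x)y=B_{-1}(y)\olx+B_0(y)+B_1(y)x .
\]
Our walks start at the origin, take steps in $\mathcal S$ and stay in $\mathbb Z_{\ge0}^2$. Each step has weight $t$. This is multiplied by $a$ if the step ends on the horizontal axis and by $b$ if it ends on the vertical axis, and so by $ab$ if it ends at the origin. Let $Q(x,y)\in\QQ[a,b,x,y][[t]]$ be the total weight of all walks, with $x^iy^j$ marking the endpoint $(i,j)$. The excursion series is
\[
G\equiv G(t;a,b)=Q(0,0).
\]
The words \emph{algebraic} and \emph{D-finite} refer to the variable $t$. They mean that the series satisfies a non-trivial polynomial equation, or linear differential equation, whose coefficients are polynomials in $t$ and the weights.

\subsection{Main results}

The models are listed in Table~\ref{tab models}, numbered as in \cite{bor}. The first statement collects Theorems 1--5 of that paper.

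\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Model & $S(x,y)$ & Weights & $\rho$\\
\hline\hline
1 & $x+\olx+y+\oly$ & $(a,b)$ & $(a-1)(b-1)$\\
2 & $(x+\olx)(y+\oly)$ & $(a,b)$ & $0$\\
3 & $(x+1+\olx)(y+\oly)$ & $(a,b)$ & $0$\\
4 & $(x+1+\olx)(y+1+\oly)-1$ & $(a,b)$ & $(a-1)(b-1)t/(1+t)$\\
17 & $y+\olx+x\oly$ & $(a,b)$ & $(a-1)(b-1)$\\
18 & $x+\olx+y+\oly+x\oly+\olx y$ & $(a,a)$ & $(a-1)^2$\\
22 & $x+\olx+x\oly+\olx y$ & $(a,b)$ & $(a-1)(b-1)$\\
\hline\hline
5--16 & $S(\olx,y)=S(x,y)$, \ $A_{-1}\neq0$ & $(a,1)$ & \\
19 & $\olx+\oly+xy$ & $(a,a)$ & \\
20 & $x+y+\olx\,\oly$ & $(a,a)$ & \\
\hline
\end{tabular}
\caption{The step sets, the weights at which they are solved, and the function $\rho$ of Theorem~\ref{thm H}.}
\label{tab models}
\end{table}

\begin{thm}[\cite{bor}]\label{thm main}
Let $a$ and $b$ be indeterminates or complex numbers.
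\begin{enumerate}[(i)]
\item For Models 1, 3, 4, 17 and 22, $G(t;a,b)$ is a ratio of two D-finite series. The same holds for $G(t;a,a)$ in Model 18.
\item For Models 1, 3, 4, 17 and 22, $G(t;a,1)$ and $G(t;1,b)$ are D-finite. For Model 2, $G(t;a,b)$ is D-finite.
\item For Models 5--16, $G(t;a,1)$ is D-finite.
\item For Models 19 and 20, $G(t;a,a)$ is algebraic.
\end{enumerate}
\end{thm}

The first two parts come from a single statement. Its shape is that of the solution of Model~17 in \cite{bor}.

\begin{thm}\label{thm H}
For Models 1--4, 17, 18 and 22, with indeterminate weights and $\rho$ as in Table~\ref{tab models}, the series
\[
H=\frac{G}{1-\rho G}
\]
is D-finite.
\end{thm}
\begin{proof}
See Sections~\ref{sec 1234}, \ref{sec 17}, \ref{sec 18} and~\ref{sec 22}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We first note that equations survive specialisation of the weights. Take a polynomial or linear differential equation for $G$, or a linear differential equation for $H$ multiplied by a large power of $1-\rho G$. This is an identity in $\QQ[a,b][[t]]$. Divide the coefficients of the equation by the highest power of $a-a_0$ that divides them all, set $a=a_0$, and then do the same for $b$. The result is a non-trivial equation of the same kind. Should $1-\rho G$ specialise to zero, $G$ is rational and there is nothing to prove.

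Part (i) now follows from Theorem~\ref{thm H} because $G=H/(1+\rho H)$. In every case of part (ii) we have $\rho=0$, so that $G=H$. Parts (iii) and (iv) are proved for indeterminate $a$ in Sections~\ref{sec 5to16} and~\ref{sec 19}.
\end{proof}

Section~\ref{sec fe} derives the functional equation and the constant term formula. Sections~\ref{sec 1234}--\ref{sec 22} go through the models in order, and Section~\ref{sec disc} contains some closing remarks.

\section{The general functional equation}\label{sec fe}

From now on the weights are indeterminates and $k=\QQ(a,b)$. Put
\[
\alpha=1-\frac1a,\qquad \beta=1-\frac1b,\qquad s=\frac1t,\qquad \lambda=\frac\alpha t,\qquad \mu=\frac\beta t .
\]
When $b=a$ or $b=1$, we set $\beta=\alpha$ or $\beta=0$ and omit $\beta$ from the rings below. Let $\epsilon=1$ if $(-1,-1)\in\mathcal S$, and $\epsilon=0$ otherwise.

Divide the weight of each walk by the boundary weight of its endpoint. The empty walk then counts $1/(ab)$, and any other walk is a shorter walk followed by a legal step of weight $t$. Hence
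\begin{multline*}
Q(x,y)-\alpha Q(x,0)-\beta Q(0,y)+\alpha\beta G\\
=\frac1{ab}+t\Big(S(x,y)Q(x,y)-\oly A_{-1}(x)Q(x,0)-\olx B_{-1}(y)Q(0,y)+\epsilon\,\olx\,\oly\,G\Big),
\end{multline*}
which is the equation of \cite[Theorem 6]{bor}.

Let $Y\in t\QQ[x,\olx][[t]]$ be the solution of $Y=t(A_{-1}+A_0Y+A_1Y^2)$. \emph{In the rest of the paper we set $y=Y$}, so that $S(x,y)=s$, and we use $z$ for a free variable. The terms in $Q(x,y)$ cancel, leaving
\begin{equation}\label{eqn fe}
u\,Q(x,0)+v\,Q(0,y)=\frac{1-(a-1)(b-1)G}{tab}+\epsilon\,\olx\,\oly\,G,
\end{equation}
where
\[
u=\oly A_{-1}(x)-\lambda,\qquad v=\olx B_{-1}(y)-\mu .
\]
We also need the algebraic series
\[
W=\frac1{tau}=\frac1{1-at(A_0+A_1Y)}\in\QQ[a,x,\olx][[t]].
\]

\subsection{Expanding about $a=b=1$}

We regard $a=1/(1-\alpha)$ and $b=1/(1-\beta)$ as power series in $\alpha$ and $\beta$. This embeds $\QQ[a,b,x,\olx][[t]]$, and hence its field of fractions, in the field of iterated Laurent series
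\[
\FF=\QQ((x))((t))((\alpha))((\beta)).
\]
The constant term $[x^0]$ is taken coefficientwise on $\FF$. It is linear over the series that do not involve $x$, it commutes with $\partial_t$, and it annihilates $x\partial_x\Psi$ for every $\Psi\in\FF$.

\begin{lem}\label{lem df}
If $\Theta\in\FF$ is algebraic over $k(t,x)$, then $[x^0]\Theta$ is D-finite.
\end{lem}
\begin{proof}
We use the existence of telescopers for algebraic functions, see \cite[Sections 2.1 and 3]{cks} or \cite{ckk}. This states that if $k$ has characteristic zero and $\theta$ is algebraic over $k(t,x)$, then $\mathcal D\theta=\partial_x\Psi$ for some $\Psi\in k(t,x,\theta)$ and some non-zero linear differential operator $\mathcal D$ in $\partial_t$ with coefficients in $k(t)$. With $\theta=\Theta/x$ we get $\mathcal D[x^0]\Theta=[x^0]\,x\partial_x\Psi=0$.
\end{proof}

The boundary series $Q(z,0)$ and $Q(0,z)$ belong to the ring
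\[
\RR=\QQ[[z]]((t))[[\alpha,\beta]],
\]
and the substitutions $z=x$ and $z=Y$ are ring homomorphisms $\RR\to\FF$. The reason for expanding in $\alpha$ and $\beta$ is that an element of $\RR$ is invertible as soon as its value at $\alpha=\beta=0$ is invertible in $\QQ[[z]]((t))$. For the denominators of the functions called $f$ and $g$ below, this value is always one of
\begin{equation}\label{eqn units}
1,\qquad s,\qquad s+1,\qquad \frac{s}{1+z},\qquad \frac{s+2}{1+z},
\end{equation}
and all of these are invertible.

Let $\nu$ be the lowest exponent of $x$ in $A_{-1}(x)$, and write $Y'=\partial_xY$. The next lemma is the usual change of variable in a formal residue.

\begin{lem}\label{lem res}
For $h\in\RR$ we have $[x^0]\,h(x)=h(0)$ and $[x^0]\,\{h(Y)\,xY'/Y\}=\nu\,h(0)$.
\end{lem}
\begin{proof}
The first claim is clear. For the second, write $h(z)=h(0)+zP'(z)$ with $P\in\RR$. Since $Y=tA_{-1}/(1-tA_0-tA_1Y)$, we have $Y=tx^\nu U$, where $U$ is a product of an element of $1+x\QQ[x]$ and an element of $1+t\QQ[x,\olx][[t]]$. Thus $\log U$ exists in $\FF$, and
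\[
h(Y)\frac{xY'}{Y}=\nu\,h(0)+x\partial_x\big(h(0)\log U+P(Y)\big).\qedhere
\]
\end{proof}

\subsection{The constant term formula}

Suppose that \eqref{eqn fe} has been written as
\begin{equation}\label{eqn LM}
u\,L(x)+v\,M(y)=\frac{1-\rho G}{tab}\qquad\text{with }L,M\in\RR .
\end{equation}
When $\epsilon=0$ it already has this form, with $L(0)=M(0)=G$ and $\rho=(a-1)(b-1)$.

\begin{lem}\label{lem main}
Suppose that $m\in\FF$ and non-zero rational functions $I,J,p,r\in k(t)(z)$ satisfy
\begin{equation}\label{eqn data}
I(x)=J(y),\qquad mv=p(x),\qquad mu=r(y),
\end{equation}
and that $f=zI'(z)/p(z)$ and $g=zJ'(z)/r(z)$ lie in $\RR$. Suppose also that
\[
f(0)L(0)+\nu\,g(0)M(0)=\kappa\,G
\]
for some non-zero $\kappa\in k(t)$. Then
\begin{equation}\label{eqn H}
H=\frac{G}{1-\rho G}=\frac1{b\kappa}\,[x^0]\{f(x)W\},
\end{equation}
and this series is D-finite.
\end{lem}
\begin{proof}
Differentiating $I(x)=J(Y)$ gives $I'(x)=J'(Y)Y'$. Therefore
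\[
\frac{v\,f(x)}{u}=\frac{xI'(x)}{mu}=g(Y)\frac{xY'}{Y}.
\]
Multiplying \eqref{eqn LM} by $f(x)/u=ta\,f(x)W$, we obtain
\[
f(x)L(x)+g(Y)M(Y)\frac{xY'}{Y}=\frac{1-\rho G}{b}\,f(x)W .
\]
By Lemma~\ref{lem res} the constant term of the left-hand side is $\kappa G$. This proves \eqref{eqn H}, and Lemma~\ref{lem df} shows that $H$ is D-finite.
\end{proof}

To prove Theorem~\ref{thm H} it remains to give the identities \eqref{eqn data} for each model and to check that $\kappa\neq0$. In every case $f,g\in\RR$ by \eqref{eqn units}. When $\epsilon=0$ we simply have $\kappa=f(0)+\nu g(0)$.

\section{Models 1--4}\label{sec 1234}

\subsection{Model 1}

Here $u=\oly-\lambda$, $v=\olx-\mu$ and $\epsilon=\nu=0$. Take $m=1$ and
\[
I(x)=x+\olx,\qquad J(y)=s-y-\oly,\qquad p(x)=\olx-\mu,\qquad r(y)=\oly-\lambda .
\]
Then
\[
f=\frac{z^2-1}{1-\mu z},\qquad g=\frac{1-z^2}{1-\lambda z},
\]
and Lemma~\ref{lem main} applies with $\kappa=-1$.

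\subsection{Models 2, 3 \& 4}

Write $A=A_{-1}$ and $B=B_{-1}$. Each of $A(z)$ and $B(z)$ is $z+1/z$ or $z+1+1/z$, so $\epsilon=1$ and $\nu=-1$. The relation $S(x,y)=s$ reads
\[
A(x)B(y)=\sigma,
\]
where $\sigma=s$ for Models 2 and 3, and $\sigma=s+1$ for Model 4. Since $u+\lambda=\oly A(x)$ and $v+\mu=\sigma/(xA(x))$, we have
\[
\olx\,\oly=\frac{u}{xA(x)}+\frac{\lambda(v+\mu)}{\sigma}.
\]
So \eqref{eqn fe} takes the form \eqref{eqn LM}, with
\[
L(z)=Q(z,0)-\frac{G}{zA(z)},\qquad M(z)=Q(0,z)-\frac{\lambda G}{\sigma},\qquad \rho=(a-1)(b-1)\Big(1-\frac s\sigma\Big).
\]
This is the value of $\rho$ in Table~\ref{tab models}. Take $m=A(x)$ and
\[
I(x)=A(x),\qquad J(y)=\frac{\sigma}{B(y)},\qquad p(x)=\sigma\olx-\mu A(x),\qquad r(y)=\frac{\sigma\big(\sigma\oly-\lambda B(y)\big)}{B(y)^2}.
\]
Then
\[
f=\frac{z^2-1}{\sigma-\mu zA(z)},\qquad g=\frac{1-z^2}{\sigma-\lambda zB(z)}.
\]
As $L(0)=0$ and $g(0)M(0)=G/\sigma$, Lemma~\ref{lem main} applies with $\kappa=-1/\sigma$.

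\section{Models 5--16 --- Horizontally symmetric walks}\label{sec 5to16}

This case is the reflection argument of \cite{bor,bm02}, which we include for completeness. Set $b=1$ and divide \eqref{eqn fe} by $u$ to get
\[
Q(x,0)+\olx\,\Phi=W,\qquad\text{where}\quad \Phi=taW\big(B_{-1}(y)Q(0,y)-\epsilon\,\oly\,G\big).
\]
The terms in $\oly$ cancel inside the bracket, so $\Phi\in\QQ[a,x,\olx][[t]]$. The series $Y$ and $W$ are unchanged by $x\mapsto\olx$, and hence so is $\Phi$. Thus $(\olx-x)\Phi$ has constant term zero. Multiplying the equation by $1-x^2$ gives
\[
G(t;a,1)=[x^0]\{(1-x^2)W\},
\]
which is D-finite by Lemma~\ref{lem df}.

\section{Model 17}\label{sec 17}

Here $u=x\oly-\lambda$, $v=\olx-\mu$, $\epsilon=0$ and $\nu=1$. Since $y+\olx+x\oly=s$, the quantity $x+\olx y+\oly$ equals both
\[
I(x)=x+\olx(s-\olx)\qquad\text{and}\qquad J(y)=\oly+y(s-y).
\]
With $m=\olx-\lambda$ we have
\begin{align*}
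mv&=(\olx-\lambda)(\olx-\mu)=p(x),\\
mu&=\oly-\lambda(s-y)+\lambda^2=r(y).
\end{align*}
Then
\[
f=\frac{2-sz+z^3}{(1-\lambda z)(1-\mu z)},\qquad g=\frac{-1+sz^2-2z^3}{1-\lambda z(s-\lambda-z)},
\]
and Lemma~\ref{lem main} applies with $\kappa=2-1=1$.

\section{Model 18}\label{sec 18}

Set $b=a$. Here $u=\oly+x\oly-\lambda$, $v=\olx+\olx y-\lambda$ and $\epsilon=\nu=0$. The relation $S(x,y)=s$ is symmetric in $x$ and $y$, and can be written as
\[
\olx y+\oly=\frac{s-x-\olx}{1+x}.
\]
Therefore
\[
x+\olx y+\oly=x-1-\olx+\frac{s+2}{1+x}=I(x).
\]
By symmetry the other three terms of $S$ add up to $I(y)$, so we may take $J=s-I$. With $m=\olx+\oly-\lambda$ we have
\[
mv=(\olx-\lambda)^2+(\olx-\lambda)(\olx y+\oly)+\olx=\frac{(s+2-\lambda)(\olx-\lambda)+\lambda(1+\lambda)x}{1+x}=p(x),
\]
and by symmetry $mu=p(y)$. Then
\[
f=-g=\frac{1+z^2-(s+2)z^2/(1+z)^2}{z\,p(z)},
\]
and Lemma~\ref{lem main} applies with $\kappa=1/(s+2-\lambda)$.

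\section{Models 19 \& 20 --- Kreweras walks}\label{sec 19}

Reversing an excursion preserves its weight and exchanges the two models, so we need only treat Model~19. We use the method of invariants in the spirit of \cite{bbmr}. Its relevance to interacting Kreweras walks was pointed out in \cite[Section 8]{xu}. In this section we expand in $t$ alone.

Set $b=a$, so that $Q(z,0)=Q(0,z)$ by symmetry. Equation~\eqref{eqn fe} is
\begin{equation}\label{eqn krew}
(\oly-\lambda)Q(x,0)+(\olx-\lambda)Q(y,0)=w,\qquad\text{where}\quad w=\frac{1-(a-1)^2G}{ta^2}.
\end{equation}
Take $m=xy-\lambda=s-\lambda-\olx-\oly$ and $p(z)=z+\lambda/z-\lambda(s-\lambda)$. Then $m(\oly-\lambda)=p(x)$ and $m(\olx-\lambda)=p(y)$. Multiplying \eqref{eqn krew} by $m$ therefore gives
\[
E(x)+E(y)=0,\qquad\text{where}\quad E(z)=p(z)Q(z,0)+w\Big(\frac1z-\frac{s-\lambda}{2}\Big).
\]

A second solution of this equation comes from the non-interacting model \cite{bm05}. Let $T=2t+O(t^4)$ be the series with $T=t(2+T^3)$, and put
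\[
I(z)=\Big(\frac1z-\frac1T\Big)\sqrt{1-T^2z},\qquad\text{so that}\qquad I(z)^2=\frac1{z^2}-\frac sz-z+\frac1{T^2}+2T .
\]
Both $\olx^2-s\olx-x$ and $\oly^2-s\oly-y$ equal $-(x+y+\olx\,\oly)$, so $I(x)^2=I(y)^2$. As $Y=t+O(t^2)$, we have $I(x)=-1/(2t)+O(1)$ and $I(y)=1/(2t)+O(1)$. Hence $I(x)+I(y)=0$.

The two solutions are proportional. Indeed, the pole at $z=0$ cancels in
\[
h(z)=E(z)-(\lambda G+w)I(z),
\]
so $h\in k[z]((t))$ and $h(x)+h(Y)=0$. If $h\neq0$, its lowest coefficient in $t$ is a non-zero polynomial $h_0(z)$ with $h_0(x)+h_0(0)=0$, which is impossible. Thus $E=(\lambda G+w)I$.

Finally, $s-\lambda=1/(at)$, so $p$ vanishes at the algebraic series $\xi\in tk[[t]]$ defined by $\xi=at+at^2\xi^2/\alpha$. We have $I(\xi)\neq0$ because $\xi\neq T$. Setting $z=\xi$ in $E=(\lambda G+w)I$ and dividing by $wI(\xi)$ gives
\begin{equation}\label{eqn krew soln}
\frac{1+(a-1)G}{1-(a-1)^2G}=\frac{1/\xi-1/(2at)}{(1/\xi-1/T)\sqrt{1-T^2\xi}} .
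\end{equation}
The right-hand side is algebraic and the left-hand side is an invertible M\"obius transform of $G$. Hence $G(t;a,a)$ is algebraic.

This also recovers the bound of 6 on the degree noted in \cite{bor}. From $p(\xi)=0$ we get
\[
\Big(\frac1\xi-\frac1{2at}\Big)^2=\frac1{4a^2t^2}-\frac1\lambda\qquad\text{and}\qquad \frac1{\xi^2}-\frac s\xi-\xi=\lambda^2-s\lambda-\frac1\lambda ,
\]
so the square of \eqref{eqn krew soln} lies in the cubic extension $k(t,T)$ of $k(t)$.

\section{Model 22}\label{sec 22}

Here $u=x\oly-\lambda$, $v=\olx+\olx y-\mu$, $\epsilon=0$ and $\nu=1$. Put $e(z)=s/(1+z)$. The relation $S(x,y)=s$ can be written in the two forms
\[
x\oly+\olx y=s-x-\olx\qquad\text{and}\qquad \olx+x\oly=e(y).
\]
Hence $(x+\olx)(x\oly+\olx y)=y+\oly+x^2\oly+\olx^2y$ equals both
\[
I(x)=(x+\olx)(s-x-\olx)\qquad\text{and}\qquad J(y)=y+\oly-2+y\,e(y)^2 .
\]
With $m=(\olx-\lambda)(\olx+x\oly-\mu)$ we have
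\begin{align*}
mv&=(\olx-\lambda)\big((\olx-\mu)^2+(\olx-\mu)(s-x-\olx)+1\big)\\
  &=(\olx-\lambda)\big((s-\mu)(\olx-\mu)+\mu x\big)=p(x),\\
mu&=\big(\oly-\lambda e(y)+\lambda^2\big)\big(e(y)-\mu\big)=r(y).
\end{align*}
Then
\[
f=\frac{(1-z^2)(2-sz+2z^2)}{(1-\lambda z)\big((s-\mu)(1-\mu z)+\mu z^2\big)},\qquad
g=\frac{z^2-1+s^2z^2(1-z)/(1+z)^3}{\big(1-\lambda z\,e(z)+\lambda^2z\big)\big(e(z)-\mu\big)},
\]
and Lemma~\ref{lem main} applies with $\kappa=(2-1)/(s-\mu)=bt$. This completes the proofs of Theorems~\ref{thm main} and~\ref{thm H}.

\section{Discussion}\label{sec disc}

Model~1 shows why the order of expansion matters. The function $f(x)$ has a pole at $x=t/\beta$. If one expands in $t$ with $b$ fixed, this pole is small, and the constant term of $f(x)Q(x,0)$ involves $Q(tb/(b-1),0)$. This is the auxiliary unknown that has to be eliminated in \cite{bor}. If one expands in $\beta$ first, the pole is large and contributes nothing. Formula~\eqref{eqn H} is then an expansion about $a=b=1$, but the differential equation that it yields has polynomial coefficients in $a$ and $b$, and so can be specialised to other weights.

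Since $\rho=0$ for Model~3, its series $G(t;a,b)$ is D-finite for all weights. This model should therefore be removed from Conjecture~1 of the 2018 version of \cite{bor}. There is also a direct reason: an excursion of Model~3 is a Motzkin path paired with a Dyck path of the same length, so $G$ is a Hadamard product of algebraic series. This factorisation is used in \cite{bkww}. Our argument gives only upper bounds on the complexity of $G$, and does not decide whether the other ratios in Theorem~\ref{thm main}(i) fail to be D-finite.

\end{document}
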